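\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[LUR norms and the dual ball]{Spaces $C(B_{X^*})$ with an equivalent LUR norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space $X$ has a locally uniformly rotund (LUR) renorming if and only if the space $C(B_{X^*})$ of weak$^*$ continuous functions on its dual ball has one. Hence LUR renormability depends only on the topology of the dual ball, and it is stable under injective tensor products and, for spaces $C(K)$, under products of compact spaces. The norm on $C(B_{X^*})$ can be taken pointwise lower semicontinuous. In contrast, we construct a space $C(K)$ that has equivalent LUR norms, none of them pointwise lower semicontinuous.
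\end{abstract}

\maketitle

\section{Introduction}

Every Banach space $X$ is a subspace of $C(B_{X^*})$, where the dual ball $B_{X^*}$ carries the weak$^*$ topology. This is one reason for the central place of the spaces $C(K)$ in renorming theory: a rotund norm on $C(B_{X^*})$ restricts to a rotund norm on $X$, so topological information about the dual ball gives geometric information about the space. One would like to know whether anything is lost in this way. Does a good norm on the linear functions always yield a good norm on all the continuous ones?

For uniform properties the answer is no. Avil\'es and Troyanski \cite{AT} showed that $C(K)$ can be renormed to be uniformly rotund in every direction (URED) exactly when $K$ carries a strictly positive measure. The ball of a nonseparable Hilbert space has uncountably many disjoint nonempty weakly open subsets, so even for this space $C(B_{X^*})$ has no URED renorming. We shall see that the answer is yes for the most studied of the rotundity properties, for which we refer to \cite{DGZ,MOTV}.

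\begin{defn}
A norm on a space $X$ is \emph{locally uniformly rotund} (LUR) if $\lim_n\|x_n-x\|=0$ whenever $x,x_n\in X$ and
$$\lim_n \left(2\|x\|^2+2\|x_n\|^2-\|x+x_n\|^2\right)=0.$$
\end{defn}

\begin{thm}\label{main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ admits an equivalent LUR norm.
\item $C(B_{X^*})$ admits an equivalent LUR norm.
\item $C(B_{X^*})$ admits an equivalent pointwise lower semicontinuous LUR norm.
\end{enumerate}
\end{thm}

Statement (3) was known when $B_{X^*}$ belongs to certain classes of compact spaces. These include the Valdivia compacta \cite[Chapter VII]{DGZ}, the Namioka--Phelps compacta, by a theorem of Haydon \cite{HaydonLUR}, and the compacta considered by Haydon, Molt\'o and Orihuela \cite{HMO}; see \cite{MMOT} for a general method. Those proofs use the special structure of the compact space. In Theorem~\ref{main} the only thing we are given is the norm of $X$.

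The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Before turning to the remaining one, we draw some consequences. Condition (2) makes no reference to the linear structure of the ball, so LUR renormability is a topological invariant of $B_{X^*}$. More generally:

\begin{cor}
If $X$ is LUR renormable and there is a weak$^*$ continuous map, not necessarily affine, from $B_{X^*}$ onto $B_{Y^*}$, then $Y$ is LUR renormable.
\end{cor}

\begin{proof}
There are linear isometric embeddings $Y\to C(B_{Y^*})\to C(B_{X^*})$.
\end{proof}

\begin{cor}\label{tensor}
If $X$ and $Y$ are LUR renormable, so is the injective tensor product $X\widehat\otimes_\varepsilon Y$. If $X^*$ and $Y$ are LUR renormable, so is the space of compact operators from $X$ to $Y$.
\end{cor}

\begin{proof}
The tensor product embeds in $C(B_{X^*}\times B_{Y^*})$, and $B_{X^*}\times B_{Y^*}$ is the dual ball of the LUR renormable space $X\oplus_1Y$. Similarly, a compact operator $S$ is represented isometrically by the continuous function $\langle y^*,S^{**}x^{**}\rangle$ on $B_{X^{**}}\times B_{Y^*}$.
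\end{proof}

The renorming of products of compact spaces was studied by Jayne, Namioka and Rogers \cite{JNR}, who reduced the problem to finitely many factors. Ribarska and Babev \cite{RB} dealt with two factors under a hypothesis of pointwise lower semicontinuity. No such hypothesis is needed:

\begin{cor}\label{products}
If $C(K_i)$ is LUR renormable for every $i\in I$, then so is $C(\prod_{i\in I}K_i)$.
\end{cor}

\begin{proof}
For finite $I$ use Corollary~\ref{tensor}, since $C(K_1\times K_2)=C(K_1)\widehat\otimes_\varepsilon C(K_2)$. For the general case we recall a theorem of Zizler \cite{Zizler}: a Banach space $Y$ is LUR renormable if there are bounded operators $T_\gamma:Y\to Y$, $\gamma\in\Gamma$, with LUR renormable ranges, such that $(\|T_\gamma y\|)_\gamma\in c_0(\Gamma)$ and $y\in\overline{\operatorname{span}}\{T_\gamma y:\gamma\in\Gamma\}$ for all $y$.

Fix a point of the product. Let $R_i$ be the operator that freezes the $i$-th variable at this point. For finite $F\subset I$, let $R^F$ freeze all the variables outside $F$, and put $T_F=2^{-|F|}R^F\prod_{i\in F}(\mathrm{Id}-R_i)$. The range of $T_F$ lies in a copy of $C(\prod_{i\in F}K_i)$. We have $\|T_Ff\|\leq\|f-R_if\|$ for $i\in F$, and $R^Gf=\sum_{F\subset G}2^{|F|}T_Ff$ for finite $G$. Since $f$ is a uniform limit of functions of finitely many variables, Zizler's conditions hold.
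\end{proof}

The LUR norms in the results on compacta quoted after Theorem~\ref{main} are all pointwise lower semicontinuous, and one may suspect that $(2)\Rightarrow(3)$ holds for every compact space. The point matters because of the theorem of Deville and Godefroy \cite{DG} that a pointwise lower semicontinuous LUR renorming of $C(K)$ gives $K$ the \emph{Namioka property}: every pointwise continuous map from a Baire space into $C(K)$ is norm continuous at a dense set of points. Thus, by Theorem~\ref{main}, the dual ball of every LUR renormable space has this property. For general $K$ we obtain what is, to our knowledge, the first example separating the two kinds of renorming.

\begin{thm}\label{example}
There is a compact space $K$ without the Namioka property such that $C(K)$ admits an equivalent LUR norm. No equivalent LUR norm on this $C(K)$ is pointwise lower semicontinuous.
\end{thm}

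Sections 2--4 contain the proof of $(1)\Rightarrow(3)$. As in the theorem of Lin, Lin and Troyanski \cite{LLT}, we get small slices at a point by showing that it is both an extreme point and a point of continuity. The main step is Proposition~\ref{extreme}: if the norm of $X$ is LUR, then every $f\in C(B_{X^*})$ is an extreme point of the pointwise closed convex hull of its compositions with linear contractions. This combines a rigidity lemma from Section 2 with the law of large numbers. Theorem~\ref{example} is proved in Section 5.

\section{Reduced functions}

Banach spaces are real, compact spaces are Hausdorff, and dual balls always carry the weak$^*$ topology. A \emph{contraction} is a linear operator of norm at most one. The contractions from a Banach space into a dual space form a compact set for pointwise weak$^*$ convergence. We shall also use that a linear functional on $Y^*$ whose restriction to $B_{Y^*}$ is continuous at $0$ belongs to $Y$.

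\begin{defn}
For $\varphi\in C(B_{Y^*})$, let $N(\varphi)$ be the set of all $h\in Y^*$ such that $\varphi(s)=\varphi(t)$ whenever $s,t\in B_{Y^*}$ and $s-t\in\mathbb Rh$. We say that $\varphi$ is \emph{reduced} if $N(\varphi)=\{0\}$.
\end{defn}

To check that $h\in N(\varphi)$ it is enough to find $c>0$, with $c\|h\|\leq 1$, such that
\begin{equation}\label{test}
\varphi(u+\lambda h)=\varphi(u)\quad\text{whenever }\|u\|<1\text{ and }0\leq\lambda\leq c(1-\|u\|).
\end{equation}
Indeed, a segment parallel to $h$ inside $rB_{Y^*}$, $r<1$, can be traversed in finitely many such steps, and the general case follows by continuity.

\begin{lem}\label{reduce}
For every $f\in C(B_{Y^*})$ there are a closed subspace $E\subset Y$ and a reduced function $\varphi\in C(B_{E^*})$ such that $f(t)=\varphi(t|_E)$ for all $t\in B_{Y^*}$.
\end{lem}

\begin{proof}
The set $N=N(f)$ is closed under scalar multiples. If $h,k\in N$, then $h+k$ satisfies \eqref{test} for $f$ with $c=(1+\|h\|+\|k\|)^{-1}$. A weak$^*$ limit of elements of $N\cap B_{Y^*}$ satisfies it with $c=1$. By the Krein--\v Smulian theorem, $N$ is a weak$^*$ closed subspace, say $N=E^\perp$. The restriction map $B_{Y^*}\to B_{E^*}$ is a continuous surjection of compact spaces and $f$ is constant on its fibres, so $f(t)=\varphi(t|_E)$ with $\varphi$ continuous. Any extension to $Y$ of an element of $N(\varphi)$ lies in $N=E^\perp$, so $\varphi$ is reduced.
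\end{proof}

\begin{lem}\label{metric}
If $\varphi\in C(B_{E^*})$ is reduced, then
$$d(h,k)=\sup\left\{|\varphi((1-\lambda)t+\lambda h)-\varphi((1-\lambda)t+\lambda k)|: t\in B_{E^*},\ 0\leq\lambda\leq1\right\}$$
is a metric that induces the topology of $B_{E^*}$. In particular, $E$ is separable.
\end{lem}

\begin{proof}
By compactness, $d$ is a continuous pseudometric, and it is enough to see that it separates points. Suppose that $d(h,k)=0$. If $\|u\|<1$ and $0\leq\lambda\leq(1-\|u\|)/2$, then $t=(u-\lambda k)/(1-\lambda)$ belongs to $B_{E^*}$, and hence $\varphi(u+\lambda(h-k))=\varphi(u)$. By \eqref{test}, $h-k\in N(\varphi)=\{0\}$.
\end{proof}

The next lemma says that a reduced function determines its linear variables up to an isometry.

\begin{lem}\label{rigid}
Let $\varphi\in C(B_{E^*})$ be reduced, let $W$ be a Banach space and let $\rho,\sigma:W\to E^*$ be contractions. Suppose that $\rho(B_W)$ is dense in $B_{E^*}$ and that $\varphi\circ\sigma=\varphi\circ\rho$ on $B_W$. Then there is a linear isometry $V$ of $E$ onto itself such that $V^*\sigma=\rho$ and $\varphi\circ V^*=\varphi$.
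\end{lem}

\begin{proof}
Write $B=B_{E^*}$, and let $B'$ be the closure of $\sigma(B_W)$ in $B$. In the definition of $d$ we may restrict $t$ to the dense set $\rho(B_W)$. So, for $u,v\in B_W$,
\begin{align*}
d(\rho u,\rho v)&=\sup_{w\in B_W,\ 0\leq\lambda\leq 1}|\varphi\rho((1-\lambda)w+\lambda u)-\varphi\rho((1-\lambda)w+\lambda v)|\\
&=\sup_{w\in B_W,\ 0\leq\lambda\leq 1}|\varphi\sigma((1-\lambda)w+\lambda u)-\varphi\sigma((1-\lambda)w+\lambda v)|\\
&\leq d(\sigma u,\sigma v).
\end{align*}
Therefore $\sigma u\mapsto\rho u$ is well defined and extends to a map $\Theta:B'\to B$ that does not increase distances. It is affine and odd by continuity, and it is onto because its range is compact and dense.

Any right inverse $\theta:B\to B'\subset B$ of $\Theta$ satisfies $d(\theta h,\theta k)\geq d(h,k)$. It is a classical fact that a self-map of a compact metric space with this property is a surjective isometry \cite[Section 1.6]{BBI}. Hence $B'=B$ and $\Theta$ is an odd affine homeomorphism of $B$. For $x\in E$, the function $h\mapsto\langle\Theta h,x\rangle$ is odd, affine and continuous on $B$, so it is given by a vector $Vx\in E$, and $\|Vx\|=\|x\|$. The same argument for $\Theta^{-1}$ shows that $V$ is onto. We have $V^*\sigma=\rho$ by construction. Finally, $\varphi\circ V^*$ and $\varphi$ agree on $\sigma(B_W)$, which is dense in $B$.
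\end{proof}

\section{Extreme points of orbits}

In this section $K=B_{X^*}$ and $f\in C(K)$ is fixed. For a Banach space $W$, consider
$$\mathcal O_W=\{f\circ T|_{B_W}\ :\ T:W\to X^*\text{ is a contraction}\}\subset\mathbb R^{B_W}.$$
This set is pointwise compact, being a continuous image of the set of contractions. Its pointwise closed convex hull $\mathcal C_W$ is also compact, and by Milman's theorem the extreme points of $\mathcal C_W$ lie in $\mathcal O_W$. If $U:W'\to W$ is a contraction, then $g\mapsto g\circ U$ is a continuous affine map from $\mathcal C_W$ into $\mathcal C_{W'}$. We write $\mathcal C(f)=\mathcal C_{X^*}$. This subset of $\mathbb R^K$ contains $f$, but its elements need not be continuous.

We need two basic facts about a compact convex set \cite[Section 1]{Phelps}. Every point is the barycentre of a Radon probability on the closure of the set of extreme points, and the only Radon probability whose barycentre is a given extreme point is the Dirac measure.

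\begin{prop}\label{extreme}
Suppose that every norm one vector of $X$ is an extreme point of $B_{X^{**}}$. Then $f$ is an extreme point of $\mathcal C(f)$.
\end{prop}

If $f=x$ is a norm one vector of $X$, then $\mathcal C(f)=B_{X^{**}}$. So the proposition says that extremality passes from linear functions to all continuous functions.

\begin{proof}
Let $I$ be the set of extreme points of $\mathcal C(f)$, let $\mu$ be any Radon probability on $\overline I$ with barycentre $f$, and let $\Sigma$ be its support. We shall prove that $\Sigma$ is a singleton, so that $\mu=\delta_f$. This is enough: if $f=(f_1+f_2)/2$ with $f_i\in\mathcal C(f)$, and $\mu_i$ is a probability on $\overline I$ with barycentre $f_i$, then $(\mu_1+\mu_2)/2=\delta_f$ and hence $f_1=f_2=f$.

\smallskip
\emph{Step 1. There are a Banach space $W$, a closed subspace $E\subset W^*$, a reduced function $\varphi\in C(B_{E^*})$, and contractions $T:W\to X^*$ and $S_g:X^*\to E^*$, $g\in\Sigma$, such that}
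\begin{equation}\label{model}
g=\varphi\circ S_g\quad\text{and}\quad S_gT=\rho\qquad(g\in\Sigma),
\end{equation}
\emph{where $\rho:W\to E^*$ is the evaluation map.}

Let $W$ be the $\ell_1$-sum of copies of $X^*$ indexed by $I$, with inclusions $J_e:X^*\to W$, $e\in I$. The set
$$\{g\in\mathcal C_W: g\circ J_e=e\text{ for all }e\in I\}$$
is a closed face of $\mathcal C_W$. It is not empty: each $e\in I$ is of the form $f\circ T_e$, and the contractions $T_e$ together define a contraction on $W$. An extreme point $g_0$ of this face is extreme in $\mathcal C_W$, so $g_0=f\circ T$ for a contraction $T:W\to X^*$.

The adjoint of $T^*|_X:X\to W^*$ is a weak$^*$ continuous extension of $T$ to $W^{**}$, so $g_0$ extends continuously to $B_{W^{**}}$. Lemma~\ref{reduce}, with $Y=W^*$, gives $E\subset W^*$ and a reduced $\varphi$ such that $g_0=\varphi\circ\rho$. By Goldstine's theorem, $\rho(B_W)$ is dense in $B_{E^*}$.

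The functions $\varphi\circ S$, where $S:X^*\to E^*$ is a contraction, form a compact subset of $\mathbb R^K$. This set contains $I$, because $e=\varphi\circ\rho J_e$, so it contains $\Sigma$. Choose contractions $S_g$ with $g=\varphi\circ S_g$ for $g\in\Sigma$.

The image of $\mu$ under $g\mapsto g\circ T$ is a probability on $\mathcal C_W$ with barycentre $f\circ T=g_0$. Since $g_0$ is extreme, $g\circ T=g_0$ for all $g\in\Sigma$. In other words, $\varphi\circ S_gT=\varphi\circ\rho$. Lemma~\ref{rigid} provides isometries $V_g$ with $V_g^*S_gT=\rho$ and $\varphi\circ V_g^*=\varphi$. Replacing $S_g$ by $V_g^*S_g$ we obtain \eqref{model}.

\smallskip
We do not need $g\mapsto S_g$ to be measurable. Extend integration against $\mu$ from $C(\Sigma)$ to a norm one functional $\mathbb E$ on $\ell_\infty(\Sigma)$, which is positive because $\mathbb E1=1$. Any map $\xi$ from $\Sigma$ into a compact space then has a \emph{law}, namely the Radon probability $\psi\mapsto\mathbb E(\psi\circ\xi)$. For $h\in K$, let $\nu_h$ be the law of $g\mapsto S_gh\in B_{E^*}$. Define a contraction $A:E\to X^{**}$ by
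$$(Ax)(h)=\mathbb E\langle S_gh,x\rangle\qquad(x\in E,\ h\in X^*).$$

\emph{Step 2. The operator $A$ takes its values in $X$.}

Since $f$ is the barycentre of $\mu$, it follows from \eqref{model} that, for $w\in B_W$, $h\in K$ and $0\leq\lambda\leq1$,
\begin{equation}\label{average}
f((1-\lambda)Tw+\lambda h)=\int\varphi((1-\lambda)\rho w+\lambda s)\,d\nu_h(s).
\end{equation}
Suppose that $Ax\notin X$. Then there are $\delta>0$ and a net $h_\alpha\to0$ in $K$ with $|(Ax)(h_\alpha)|\geq\delta$. We may assume that $\nu_{h_\alpha}$ converges weak$^*$ to a probability $\nu$ on $B_{E^*}$. Its barycentre $b$ satisfies $|\langle b,x\rangle|\geq\delta$.

Put $h=h_\alpha$ in \eqref{average}. As $f$ is continuous, the left side tends to $f((1-\lambda)Tw)=\varphi((1-\lambda)\rho w)$. Using the density of $\rho(B_W)$ we get
$$\varphi(u)=\int\varphi(u+\lambda s)\,d\nu(s)\qquad(\lambda\geq0,\ \|u\|+\lambda\leq1).$$
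For such $u$ and $\lambda$, apply this identity $n$ times with step $\lambda/n$:
$$\varphi(u)=\int\varphi\Big(u+\lambda\,\frac{s_1+\cdots+s_n}{n}\Big)\,d\nu(s_1)\cdots d\nu(s_n).$$
By Lemma~\ref{metric}, $E$ is separable. The law of large numbers, applied to a countable dense subset of $E$, shows that the averages converge weak$^*$ to $b$ almost surely. Therefore $\varphi(u)=\varphi(u+\lambda b)$. By \eqref{test}, $b\in N(\varphi)=\{0\}$, a contradiction.

\smallskip
\emph{Step 3. The set $\Sigma$ is a singleton.}

Let $x\in E$, $\|x\|=1$. By \eqref{model}, $(Ax)(Tw)=\langle\rho w,x\rangle$ for all $w\in B_W$, so $\|Ax\|=1$. By Step 2 and our hypothesis, $Ax$ is an extreme point of $B_{X^{**}}$. It is also the barycentre of the law of the map $g\mapsto x\circ S_g\in B_{X^{**}}$. That law is thus a Dirac measure, and for every $h\in K$,
$$\int|\langle s,x\rangle-(Ax)(h)|\,d\nu_h(s)=\mathbb E|\langle S_gh,x\rangle-(Ax)(h)|=0.$$
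So every $x\in E$ is constant on the support of $\nu_h$, which means that $\nu_h$ is the Dirac measure at some point $s_h$. Consequently,
$$\int|g(h)-\varphi(s_h)|\,d\mu(g)=\mathbb E|\varphi(S_gh)-\varphi(s_h)|=0.$$
Hence all the elements of $\Sigma$ take the same value at $h$, for every $h\in K$.
\end{proof}

\section{Small slices}

The norms will be supplied by the following theorem of Molt\'o, Orihuela and Troyanski \cite{MOT}, in the form due to Raja \cite{Raja}; see also \cite{MOTV}.

\begin{thm}\label{slices}
Let $Y$ be a Banach space and $F\subset Y^*$ a norming linear subspace. Then $Y$ admits an equivalent $\sigma(Y,F)$-lower semicontinuous LUR norm if and only if for every $\varepsilon>0$ there is a countable family $\mathcal Q$ of subsets of $Y$ such that each $y\in Y$ belongs to a set $Q\cap H$ of diameter less than $\varepsilon$, where $Q\in\mathcal Q$ and $H$ is a $\sigma(Y,F)$-open half-space.
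\end{thm}

The usual statement asks for such a half-space at every point of every $Q$. To get this, discard from each $Q$ the points that do not have one.

Assume for the moment that the given norm of $X$ is LUR, and let $K=B_{X^*}$. If $\|x\|=\|t\|=\langle t,x\rangle=1$, the diameter of $\{y\in B_X:\langle t,y\rangle>1-\delta\}$ tends to $0$ with $\delta$. This has two standard consequences. First, $x$ is the only point of $B_{X^{**}}$ where $t$ equals $1$, so Proposition~\ref{extreme} applies. Second, the norm has the \emph{Kadec property}: if a net $y_\alpha$ converges weakly to $y$ and $\|y_\alpha\|\to\|y\|$, then $\|y_\alpha-y\|\to0$.

We attach countably many parameters to each $f\in C(K)$. Take $E_f\subset X$ and $\varphi_f$ as in Lemma~\ref{reduce}, and a dense sequence $(x_i^f)_i$ in the unit ball of the separable space $E_f$. By the Stone--Weierstrass theorem there are polynomials $P_k^f$, each with rational coefficients and finitely many variables, such that
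\begin{equation}\label{poly}
\big|\varphi_f(s)-P_k^f(\langle s,x_1^f\rangle,\langle s,x_2^f\rangle,\ldots)\big|\leq1/k\qquad(s\in B_{E_f^*}).
\end{equation}
For $n\geq1$, $a\in\mathbb Q^n$, a finite set $R\subset\mathbb Q^n$ and a bounded function $g$ on $K$, put
$$p_{a,R}(g)=\sup\Big\{\sum_{i=1}^na_ig(t_i)\ :\ t_i\in K,\ \Big\|\sum_{i=1}^nb_it_i\Big\|\leq1\text{ for all }b\in R\Big\}.$$
These functionals are pointwise lower semicontinuous. Let $\Lambda(f)$ be the list consisting of
\begin{enumerate}
\item the numbers $\|f\|_\infty$ and $p_{a,R}(f)$, for all $a$ and $R$,
\item the numbers $\|\sum_ib_ix_i^f\|$, for all finitely supported rational sequences $b$,
\item the polynomials $P_k^f$, for all $k$.
\end{enumerate}
We give the countable set of rational polynomials the discrete topology. Then $\Lambda$ maps $C(K)$ into a countable product $M$ of separable metric spaces. No regularity of $\Lambda$ is required.

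\begin{lem}\label{limits}
Let $f\in C(K)$ and let $(f_\alpha)$ be a net in $C(K)$ such that $\Lambda(f_\alpha)\to\Lambda(f)$ and $f_\alpha$ converges pointwise to some $g\in\mathbb R^K$. Then
\begin{enumerate}
\item $g\in\mathcal C(f)$,
\item if $g=f$, then $\|f_\alpha-f\|_\infty\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $g$ is bounded and $p_{a,R}(g)\leq p_{a,R}(f)$ for all $a$ and $R$. If $g\notin\mathcal C(f)$, there are distinct points $t_1,\ldots,t_n\in K$, $a\in\mathbb Q^n$ and $c\in\mathbb R$ such that
\begin{equation}\label{separate}
\sum_i a_ig(t_i)>c>\sum_i a_if(Tt_i)\quad\text{for all contractions }T:X^*\to X^*.
\end{equation}
Consider the following closed conditions on an element $\theta$ of the compact space $K^K$. The first is $\sum_ia_if(\theta(t_i))\geq c$. The others are $\|\sum_jb_j\theta(s_j)\|\leq1$, one for each finite choice of $s_j\in K$ and $b_j\in\mathbb Q$ with $\|\sum_jb_js_j\|\leq1$.

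Any finitely many of these conditions can be satisfied. Indeed, enumerate the points involved as $t_1,\ldots,t_m$ without repetitions, complete $a$ with zeros, and let $R\subset\mathbb Q^m$ consist of the coefficient vectors involved. Then $p_{a,R}(f)\geq p_{a,R}(g)>c$, which gives suitable values $\theta(t_1),\ldots,\theta(t_m)$.

So some $\theta$ satisfies all the conditions. By scaling and density, $\|\sum_jb_j\theta(s_j)\|\leq\|\sum_jb_js_j\|$ for all $s_j\in K$ and real $b_j$. Thus $\theta$ extends to a linear contraction of $X^*$, contrary to \eqref{separate}.

(2) It is enough to find a uniformly convergent subnet, since the argument applies to every subnet. We omit the index $f$ from $E_f$, $\varphi_f$, $x_i^f$ and $P_k^f$. Passing to a subnet, we assume that $x_i^{f_\alpha}$ converges weak$^*$ to some $z_i\in X^{**}$ for every $i$. Then $\|\sum_ib_iz_i\|\leq\|\sum_ib_ix_i\|$ for finitely supported rational $b$, and so for real $b$. We can therefore define a contraction $\sigma:X^*\to E^*$ by $\langle\sigma t,x_i\rangle=z_i(t)$.

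For each $k$ we eventually have $P_k^{f_\alpha}=P_k$, so \eqref{poly} for the functions $f_\alpha$ gives
\begin{equation}\label{polylimit}
|f(t)-P_k(z_1(t),z_2(t),\ldots)|\leq1/k\qquad(t\in K).
\end{equation}
Comparing with \eqref{poly} for $f$ at $s=\sigma t$, and letting $k\to\infty$, we get $\varphi(\sigma t)=f(t)=\varphi(t|_E)$. By Lemma~\ref{rigid} there is an isometry $V$ of $E$ onto itself with $V^*\sigma t=t|_E$ for all $t\in X^*$. This means that $z_i=V^{-1}x_i$. In particular, $z_i\in X$ and
$$\|z_i\|=\|x_i\|=\lim_\alpha\|x_i^{f_\alpha}\|.$$
By the Kadec property, $x_i^{f_\alpha}\to z_i$ in norm. So $P_k(x_1^{f_\alpha},x_2^{f_\alpha},\ldots)\to P_k(z_1,z_2,\ldots)$ uniformly on $K$. With \eqref{poly} and \eqref{polylimit}, this gives $\limsup_\alpha\|f_\alpha-f\|_\infty\leq2/k$ for every $k$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{main}]
We first keep the assumption that the norm of $X$ is LUR. We apply Theorem~\ref{slices} with $F$ the space of finitely supported measures on $K$, and with $\mathcal Q$ the family of the sets $\Lambda^{-1}(U)$, where $U$ runs over a countable base of $M$.

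Fix $f\in C(K)$ and $\varepsilon>0$. Choose basic sets $U_1\supset U_2\supset\cdots$ that form a base of neighbourhoods of $\Lambda(f)$ and such that the sets $Q_k=\Lambda^{-1}(U_k)$ are bounded. By Lemma~\ref{limits}(2), there is an open neighbourhood $G$ of $f$ in $\mathbb R^K$ such that $Q_k\cap G$ has diameter less than $\varepsilon$ for large $k$. By Proposition~\ref{extreme}, $f$ is an extreme point of the compact convex set $\mathcal C(f)$. By Choquet's lemma, the slices that contain $f$ form a base of its neighbourhoods in this set. So there are $\ell\in F$ and $c<\ell(f)$ with
$$\mathcal C(f)\cap\{\ell\geq c\}\subset G.$$
The closures $\overline{Q_k}$ in $\mathbb R^K$ are compact, and $\bigcap_k\overline{Q_k}\subset\mathcal C(f)$ by Lemma~\ref{limits}(1). Hence $\overline{Q_k}\cap\{\ell\geq c\}\subset G$ for large $k$. For large $k$, then, $Q_k\cap\{\ell>c\}$ contains $f$ and has diameter less than $\varepsilon$, as required.

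Now let the norm $\|\cdot\|$ of $X$ be arbitrary, with dual ball $K$, and let $|\cdot|$ be an equivalent LUR norm. Suitable multiples of $(\|\cdot\|^2+n^{-1}|\cdot|^2)^{1/2}$ are LUR norms whose dual balls $K_n$ satisfy $r_nK\subset K_n\subset K$, where $0<r_n\leq 1$ and $r_n\to1$. We have just seen that $C(K_n)$ has an equivalent pointwise lower semicontinuous LUR norm $\|\cdot\|_n$, and we may assume that $\|\cdot\|_n\leq\|\cdot\|_\infty$. For $f\in C(K)$ write $(D_nf)(t)=f(t)-f(r_nt)$ and define
$$\|f\|^2=\|f\|_\infty^2+\sum_{n=1}^\infty2^{-n}\left(\|f|_{K_n}\|_n^2+\|D_nf\|_\infty^2\right).$$
This is an equivalent pointwise lower semicontinuous norm. Suppose that $2\|f\|^2+2\|f_j\|^2-\|f+f_j\|^2\to0$. By convexity, the same holds for each seminorm in the sum. So, for every $n$, $f_j\to f$ uniformly on $K_n$ and $\|D_nf_j\|_\infty\to\|D_nf\|_\infty$. It follows that
$$\limsup_j\|f_j-f\|_\infty\leq2\|D_nf\|_\infty.$$
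The right side tends to $0$ as $n\to\infty$, so the norm is LUR.
\end{proof}

\section{A compact space without the Namioka property}

We now prove Theorem~\ref{example}. The failure of the Namioka property comes from a tree, following the idea of Haydon's examples \cite{HaydonBaire,HaydonTrees}. To obtain an LUR norm, we attach a Cantor set to each node, in such a way that integration over it detects where a branch stops, while evaluation at finitely many points does not.

Let $Z=\{0,1\}^{\mathbb N}$ with its usual probability $m$, and fix a Borel set $O\subset Z$ of measure $1/3$. Then $e(U)=m(U\triangle O)$ is positive for every clopen set $U$, and $1_O$ is not equal almost everywhere to a continuous function. On the other hand, given a finite subset of $Z$, there are clopen sets $U$ disjoint from it with $e(U)$ arbitrarily small.

Let $\Upsilon$ be the set of all transfinite sequences $t=(U_\alpha^t)_{\alpha<|t|}$ of clopen subsets of $Z$ such that
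$$r(t)=\sum_{\alpha<|t|}e(U_\alpha^t)<\infty.$$
The length $|t|$ is necessarily countable. We write $s\leq t$ when $s$ is an initial segment of $t$, and $s\wedge t$ for the longest common initial segment. Put $Z_*=Z\cup\{*\}$, where $*$ is a new point, and $L=\Upsilon\times Z_*$. For $t\in\Upsilon$ define
$$V_t=\{(s,*):s\leq t\}\cup\bigcup_{s<t}\big(\{s\}\times U^t_{|s|}\big).$$
Let $\mathcal G$ consist of the sets $V_t$ and the sets $\{s\}\times C$, with $C$ clopen in $Z$. The trace of any member of $\mathcal G$ on $\{s\}\times Z$ is clopen, and for all $t,u\in\Upsilon$ we have a disjoint union
\begin{equation}\label{meet}
V_t\cap V_u=V_{t\wedge u}\cup(\{t\wedge u\}\times C)\quad\text{for some clopen }C\subset Z.
\end{equation}
The family $\mathcal G$ covers $L$ and separates its points. Through the indicator functions we regard $L$ as a subset of $\{0,1\}^{\mathcal G}\setminus\{0\}$, and we set $K=L\cup\{0\}$.

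\begin{lem}
The space $K$ is compact.
\end{lem}

\begin{proof}
Let $\mathcal U$ be an ultrafilter on $L$. If it contains some $\{s\}\times Z$, it converges to a point of this set. If it contains no member of $\mathcal G$, it converges to $0$. In the remaining case, take $s$ of least length with $V_s\in\mathcal U$. By \eqref{meet}, $V_t\in\mathcal U$ if and only if $s\leq t$. So $\mathcal U$ converges to $(s,*)$.
\end{proof}

\begin{lem}
The space $C(K)$ admits an equivalent LUR norm.
\end{lem}

\begin{proof}
It is enough to renorm the hyperplane $Y=\{f\in C(K):f(0)=0\}$. For $A\subset\Upsilon$, let $A^\downarrow$ be the set of initial segments of elements of $A$. Let $Y_A$ be the closed linear span of the indicator functions of the sets $V_s$ and $\{s\}\times C$ in $\mathcal G$ with $s\in A^\downarrow$. By \eqref{meet}, it is an algebra. The set $A^\downarrow\times Z_*$ is open in $K$, and by the Stone--Weierstrass theorem $Y_A$ consists of all the continuous functions that vanish outside it. In particular, $Y_\Upsilon=Y$. If $A$ is finite, then $Y_A$ is separable, and we fix a dense sequence $(y_{A,j})_j$ in it.

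For $s\in\Upsilon$, consider the seminorm
$$q_s(f)=\int_Z|f(s,z)-f(s,*)1_O(z)|\,dm(z)\leq2\|f\|_\infty.$$
We have $\sum_sq_s(1_{V_t})=r(t)+m(O)<\infty$, and $q_s(1_{\{t\}\times C})=0$ for $s\neq t$. Hence $(q_s(f))_s\in c_0(\Upsilon)$ for all $f\in Y$, and the sets $A_\delta(f)=\{s:q_s(f)>\delta\}$ are finite for $\delta>0$. If $q_s(f)=0$, then the continuous function $f(s,\cdot)$ equals $f(s,*)1_O$ almost everywhere on $Z$. This forces $f(s,*)=0$, and then $f$ vanishes on $\{s\}\times Z_*$. Consequently,
$$f\in Y_{\{s\,:\,q_s(f)>0\}}=\overline{\bigcup_{\delta>0}Y_{A_\delta(f)}}.$$

What remains is the transfer argument of \cite{MOTV}, cf.\ \cite[Theorem 1.1]{GIST}, which is short in this case. Given $f\in Y$ and $\varepsilon>0$, there are rationals $\delta>0$, $\eta>0$, $c$ and integers $n$, $j$ such that, with $A=A_\delta(f)$,
$$|A|=n,\qquad\|f-y_{A,j}\|_\infty<\varepsilon/3,$$
$$q_s(f)>\delta+\eta\ \text{ for }s\in A,\qquad c<\sum_{s\in A}q_s(f)<c+\eta.$$
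Let $Q$ be the set of all $g\in Y$ that satisfy these conditions with the same five parameters and with $A_\delta(g)$ in place of $A$. For fixed $\varepsilon$ there are only countably many such sets. If $g\in Q$ and $A_\delta(g)\neq A$, then, as both sets have $n$ elements,
$$\sum_{s\in A}q_s(g)<\sum_{s\in A_\delta(g)}q_s(g)-\eta<c.$$
By the Hahn--Banach theorem, there is $\ell\in Y^*$ with $\ell\leq\sum_{s\in A}q_s$ and equality at $f$. The set $Q\cap\{\ell>c\}$ contains $f$, and each of its elements $g$ has $A_\delta(g)=A$, so it lies within $\varepsilon/3$ of $y_{A,j}$. (If $n=0$, this set is $Q$, and any half-space containing $f$ will do.) Theorem~\ref{slices}, with $F=Y^*$, finishes the proof.
\end{proof}

Give $\Upsilon$ the coarsest topology for which $r$ is continuous and the map $t\mapsto1_{V_t}\in C(K)$ is pointwise continuous. This topology is Hausdorff.

\begin{lem}\label{baire}
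The space $\Upsilon$ is a Baire space without isolated points.
\end{lem}

\begin{proof}
For $c>r(t)$, the set $[t,c]=\{u\geq t:r(u)<c\}$ contains $t$. It is open, because $u\geq t$ if and only if $(t,*)\in V_u$. Consider a basic neighbourhood of $t$,
$$G=\{u: V_u\cap F=V_t\cap F,\ |r(u)-r(t)|<\delta\},$$
where $F\subset L$ is finite. There are infinitely many clopen sets $U$ with $e(U)<\delta$ and $(\{t\}\times U)\cap F=\emptyset$. We choose one such that the one-step extension $t'=t^\frown U$ is not an initial segment of the first coordinate of any point of $F$. For $u\geq t'$ we have $V_t\subset V_u$ and
$$V_u\setminus V_t\subset(\{t\}\times U)\cup(\{s:s\geq t'\}\times Z_*),$$
and the last set misses $F$. So $[t',r(t)+\delta]\subset G$. This shows that $t$ is not isolated, and that every nonempty open set contains a set of the form $[s,c]$.

Let $G_0$ be a nonempty open set, and let $G_1,G_2,\ldots$ be dense open sets. We can choose inductively a decreasing sequence of sets $[t_n,c_n]\subset G_n$, $n\geq0$, with $r(t_{n+1})<c_{n+1}<c_n$. The union $t$ of the increasing sequence $(t_n)$ satisfies $r(t)=\sup_kr(t_k)\leq c_{n+1}<c_n$ for every $n$. Hence $t\in\Upsilon$ and $t\in\bigcap_{n\geq0}G_n$.
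\end{proof}

We can now finish the proof of Theorem~\ref{example}. Distinct functions $1_{V_t}$ are at distance $1$. By Lemma~\ref{baire}, $t\mapsto1_{V_t}$ is a pointwise continuous map on a Baire space with no point of norm continuity, so $K$ fails the Namioka property. If $C(K)$ had an equivalent pointwise lower semicontinuous LUR norm, Theorem~\ref{slices} with $\varepsilon=1$ would cover $\Upsilon$ by countably many relatively discrete sets. These are nowhere dense because $\Upsilon$ has no isolated points, and this contradicts Lemma~\ref{baire}.

\begin{thebibliography}{99}

\bibitem{AT} A. Avil\'es, S. Troyanski, Spaces $C(K)$ with an equivalent URED norm, arXiv:2004.14655.

\bibitem{BBI} D. Burago, Yu. Burago, S. Ivanov, A course in metric geometry, Graduate Studies in Mathematics 33, Amer. Math. Soc., Providence, 2001.

\bibitem{DG} R. Deville, G. Godefroy, Some applications of projective resolutions of identity, Proc. London Math. Soc. 67 (1993), 183--199.

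\bibitem{DGZ} R. Deville, G. Godefroy, V. Zizler, Smoothness and renormings in Banach spaces, Pitman Monographs and Surveys in Pure and Applied Mathematics 64, Longman, Harlow, 1993.

\bibitem{GIST} S. P. Gul'ko, A. V. Ivanov, M. S. Shulikina, S. Troyanski, Locally uniformly rotund renormings of the spaces of continuous functions on Fedorchuk compacts, arXiv:1811.09200.

\bibitem{HaydonBaire} R. Haydon, Baire trees, bad norms and the Namioka property, Mathematika 42 (1995), 30--42.

\bibitem{HaydonTrees} R. Haydon, Trees in renorming theory, Proc. London Math. Soc. 78 (1999), 541--584.

\bibitem{HaydonLUR} R. Haydon, Locally uniformly convex norms in Banach spaces and their duals, J. Funct. Anal. 254 (2008), 2023--2039.

\bibitem{HMO} R. Haydon, A. Molt\'o, J. Orihuela, Spaces of functions with countably many discontinuities, Israel J. Math. 158 (2007), 19--39.

\bibitem{JNR} J. E. Jayne, I. Namioka, C. A. Rogers, Continuous functions on products of compact Hausdorff spaces, Mathematika 46 (1999), 323--330.

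\bibitem{LLT} B.-L. Lin, P.-K. Lin, S. Troyanski, Characterizations of denting points, Proc. Amer. Math. Soc. 102 (1988), 526--528.

\bibitem{MMOT} J. F. Mart\'{\i}nez, A. Molt\'o, J. Orihuela, S. Troyanski, On locally uniformly rotund renormings in $C(K)$ spaces, Canad. J. Math. 62 (2010), 595--613.

\bibitem{MOT} A. Molt\'o, J. Orihuela, S. Troyanski, Locally uniformly rotund renorming and fragmentability, Proc. London Math. Soc. 75 (1997), 619--640.

\bibitem{MOTV} A. Molt\'o, J. Orihuela, S. Troyanski, M. Valdivia, A nonlinear transfer technique for renorming, Lecture Notes in Mathematics 1951, Springer, Berlin, 2009.

\bibitem{Phelps} R. R. Phelps, Lectures on Choquet's theorem, second edition, Lecture Notes in Mathematics 1757, Springer, Berlin, 2001.

\bibitem{Raja} M. Raja, On locally uniformly rotund norms, Mathematika 46 (1999), 343--358.

\bibitem{RB} N. K. Ribarska, V. D. Babev, A stability property for locally uniformly rotund renorming, J. Math. Anal. Appl. 350 (2009), 811--828.

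\bibitem{Zizler} V. Zizler, Locally uniformly rotund renorming and decompositions of Banach spaces, Bull. Austral. Math. Soc. 29 (1984), 259--265.

\end{thebibliography}
\end{document}
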